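\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mosp}{\mathfrak{osp}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\T}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Weyl modules for $\mosp(1,2)$: a short proof]
{A short proof of the character formulas for the Weyl modules of $\mosp(1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

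\begin{abstract}
Feigin and Makedonskyi showed that the Weyl modules of the untwisted and twisted current algebras of $\mosp(1,2)$
are fusion products, and that their characters and PBW twisted characters are specializations of the nonsymmetric
Macdonald polynomials of types $A_2^{(2)\dagger}$ and $A_2^{(2)}$. We give a short self-contained proof.
Both Weyl modules degenerate to one module, which is built from three copies of its predecessor.
The resulting $q$-Pascal rule also governs the Macdonald polynomials at $t=0$ and $t=\infty$.
\end{abstract}

\maketitle

\section*{Introduction}
Weyl modules for current algebras go back to Chari and Pressley \cite{CP}. In type $A$ they are both fusion products
and level one Demazure modules \cite{CL}, so their characters are nonsymmetric Macdonald polynomials at $t=0$ \cite{S,I}.
Cherednik and Orr \cite{CO} proposed that the opposite specialization $t=\infty$ records the PBW filtration.

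Feigin and Makedonskyi \cite{FM} found the analogous picture for the Lie superalgebra $\fg=\mosp(1,2)$.
Let $W_{-n}$ and $W^\sigma_{-n}$, $n\ge0$, be the Weyl modules of the current algebra $\fg[z]$ and of its twisted version $\fg[z]^\sigma$.
For $n>0$ they contain subspaces $W_n$ and $W_n^\sigma$ generated by the vector of highest weight.
Let $V$ be the three-dimensional irreducible $\fg$-module. The purpose of this paper is to give a simpler proof of the main results of \cite{FM},
which are the following two theorems. All definitions are recalled in the text.

\begin{thm}\label{A}
For pairwise distinct $\zeta_1,\dots,\zeta_n\in\bC$, the module $W_{-n}$ is isomorphic to the fusion product $V(\zeta_1)*\dots*V(\zeta_n)$.
As a $\fg$-module it is isomorphic to $V^{\T n}$. If the $\zeta_i^2$ are nonzero and pairwise distinct, then $W^\sigma_{-n}$ is isomorphic
to the corresponding fusion product for $\fg[z]^\sigma$.
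\end{thm}

\begin{thm}\label{B}
For all $n\in\bZ$,
\[
\ch W_n(x,q^2)=E_n^{A_2^{(2)\dagger}}(x,q,0),\qquad \ch W^\sigma_n(x,q)=E_n^{A_2^{(2)}}(x,q,0).
\]
For all $n\ge 0$, the PBW twisted characters are
\begin{align*}
\ch(\gr W_{-n})(x,q^2,q^2)&=E_{-n}^{A_2^{(2)\dagger}}(x,q^{-1},\infty),\\
\ch(\gr W^\sigma_{-n})(x,q,q^2)&=E_{-n}^{A_2^{(2)}}(x,q^{-1},\infty).
\end{align*}
\end{thm}

The proof in \cite{FM} filters $W_{-n}$ by $2^n$ Weyl modules of $\msl_2[z]$ and uses the known bases of the latter.
It then extracts the specializations from the Ram--Yip sum over alcove walks \cite{RY,OS}.
Kus \cite{K} extended the filtration argument to more general fusion products, starting from the presentation of fusion products for $\msl_2[z]$.

We use no results on $\msl_2[z]$-modules, no monomial bases and no alcove walks. Instead we filter a Weyl module by the number of odd operators
applied to its generator. This erases the difference between the twisted and untwisted cases, and on each weight space it is the PBW filtration, reindexed.
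The associated graded module $M_n$ has a filtration with three quotients, each a copy of $M_{n-1}$.
Every character in Theorem \ref{B} is read off from this one filtration. On the Macdonald side, two quadratic relations give a recursion
which treats both types and both limits together. The only outside results we need are the PBW theorem and, for the second sentence of Theorem \ref{A},
complete reducibility of finite-dimensional $\fg$-modules \cite{DH}.

Three remarks are in order.

First, several of the ideas are borrowed. The lower bound by fusion products \cite{FL} is the one used in \cite{FM}, and the identities of Lemma \ref{pascal}
appear there as recursions for coefficients. Decomposing a module over an Iwahori subalgebra along extremal vectors is the method of
\cite{FM2,FM3}, where it is developed for Lie algebras, including $A_2^{(2)}$. What we add is the degeneration, after which a single step
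of this method closes the induction. The recursion of Section \ref{Macdonald} is the rank one case of the intertwiner construction of Knop, Sahi
and Cherednik (see \cite{I,NS,OS}), and the passage from $t=\infty$ to $t=0$ has a counterpart in \cite{FM2}. We prove what we need of it.

Second, the statements above correct two slips in the arXiv version of \cite{FM}, both visible for $n=1$.
In the twisted case one needs $\zeta_i\ne0$, since the odd currents act by zero on $V(0)$.
The last formula of Theorem \ref{B} is printed there with the arguments $(x,q,q)$. However,
$\ch(\gr W^\sigma_{-1})(x,q,p)=x^{-1}+q+px$, while the right hand side is $x^{-1}+q+q^2x$.

Third, \cite{FM} also constructs monomial bases and studies the limit $n\to\infty$. These results are not needed for the two theorems, and we do not revisit them.

Section \ref{Weyl} treats the Weyl modules and proves Theorem \ref{A}. Section \ref{Macdonald} computes the specializations of the Macdonald polynomials.
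Section \ref{Comparison} identifies the PBW filtration and proves Theorem \ref{B}.

\section{Weyl modules}\label{Weyl}

\subsection{A Pascal rule}
Put $(Q)_n=(1-Q)\cdots(1-Q^n)$ and
\[
P_n(X,Y,Z)=\sum_{r+k+s=n}Q^{k(k-1)/2}\frac{(Q)_n}{(Q)_r(Q)_k(Q)_s}\,X^rY^kZ^s.
\]
A superscript $\tau$ denotes the substitution $(X,Y,Z)\mapsto(Z,QY,QX)$, so that $P_n^\tau=P_n(Z,QY,QX)$.
Whenever we specialize these polynomials we set $Q=q^2$.

\begin{lem}\label{pascal}
One has $P_0=P_0^\tau=1$ and, for $n\ge1$,
\begin{align}
P_n&=XP_{n-1}+(Y+Z)P^\tau_{n-1},\label{P1}\\
P^\tau_n&=Q^nXP_{n-1}+(Q^nY+Z)P^\tau_{n-1}.\label{P2}
\end{align}
In particular, the coefficients of $P_n$ add up to $3^n$.
\end{lem}
\begin{proof}
Fix $r+k+s=n$. Up to the common factor $Q^{k(k-1)/2}\frac{(Q)_{n-1}}{(Q)_r(Q)_k(Q)_s}$, the coefficients of $X^rY^kZ^s$ are
\[
\begin{array}{c|c|c|c|c}
XP_{n-1}&YP^\tau_{n-1}&ZP^\tau_{n-1}&P_n&P_n^\tau\\ \hline
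1-Q^r&Q^r-Q^{r+k}&Q^{r+k}-Q^n&1-Q^n&Q^{r+k}(1-Q^n)
\end{array}
\]
and both identities follow.
\end{proof}

\subsection{Weyl modules for superalgebras}
The even part of $\fg$ is $\msl_2$ with its standard basis $e,h,f$. The odd part is the module $\bC^2$ with basis $g^+,g^-$:
\[
[h,g^\pm]=\pm g^\pm,\quad [e,g^-]=g^+,\quad [f,g^+]=g^-,\quad [e,g^+]=[f,g^-]=0.
\]
The remaining brackets are $[g^+,g^+]=2e$, $[g^-,g^-]=-2f$ and $[g^+,g^-]=-h$. Let $L$ be one of the superalgebras
\[
\fg[z]=\fg\T\bC[z],\qquad \fg[z]^\sigma=(\msl_2\T\bC[z^2])\oplus(\bC^2\T z\bC[z^2]).
\]
For $y\in\{e,h,f,g^+,g^-\}$ and $i\ge0$ we define $y_i\in L$ as follows. In $\fg[z]$ it is $y\T z^i$.
In $\fg[z]^\sigma$ it is $y\T z^{2i}$ for even $y$ and $y\T z^{2i+1}$ for odd $y$. In both cases the $y_i$ form a basis, and
\begin{equation}\label{bracket}
[y_i,y'_j]=[y,y']_{i+j}\quad\text{if $y$ is even.}
\end{equation}

For $n\ge0$ the Weyl module $W$ is the $L$-module generated by an even vector $w$ with the relations $h_0w=-nw$, $f_0w=0$ and
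\begin{equation}\label{rel}
f_{i+1}w=g^-_iw=h_{i+1}w=0\quad(i\ge0),\qquad e_0^{n+1}w=0.
\end{equation}
It is denoted by $W_{-n}$ for $L=\fg[z]$ and by $W^\sigma_{-n}$ for $L=\fg[z]^\sigma$.
It is graded by the degree in $z$, with $\deg w=0$. The character $\ch(x,q)$ of a graded subspace counts
a basis vector of $h_0$-weight $m$ and degree $d$ as $x^mq^d$.

\subsection{A common degeneration}
Let $G_k\subset W$ be spanned by the vectors obtained from $w$ by a product of the $y_i$ with at most $k$ odd factors.
Reordering a product by means of brackets never increases the number of odd factors. Hence $G_k$ is spanned by the monomials
\begin{equation}\label{span}
e_{i_1}\cdots e_{i_s}\,g^+_{j_1}\cdots g^+_{j_l}\,w,\qquad s\ge 0,\quad l\le k.
\end{equation}
The even $y_i$ act on $\ov W=\bigoplus_k G_k/G_{k-1}$ with degree $0$, and the odd ones with degree $1$. These operators still satisfy \eqref{bracket}.
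The odd ones now anticommute, because their brackets in $L$ are even and so preserve each $G_k$.

Accordingly, let $\fb$ be the Lie superalgebra with basis
\[
e_i,\ f_{i+1},\ h_{i+1},\ g^+_i,\ g^-_i\qquad(i\ge0),
\]
with the brackets \eqref{bracket}, and with zero bracket between odd elements. Let $M_n$ be the $\fb$-module with generator $w$ and relations \eqref{rel}.
It is spanned by the monomials \eqref{span}, with $l$ arbitrary. For either choice of $L$ we obtain a surjection
\begin{equation}\label{surj}
M_n\twoheadrightarrow\ov W.
\end{equation}

We grade $\fb$ and $M_n$ by Laurent monomials in $Q,X,Y,Z$, using the following multidegrees:
\[
\begin{array}{c|c|c|c|c|c}
w&e_i&f_i&h_i&g^+_i&g^-_i\\ \hline
X^n&Q^iZ/X&Q^iX/Z&Q^i&Q^iY/X&Q^iY/Z
\end{array}
\]
The generating function of the dimensions of the homogeneous components is denoted by $\Ch$.
The map \eqref{surj} sends multidegree $Q^dX^rY^kZ^s$ into $G_k/G_{k-1}$, with weight $s-r$,
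and with degree $d$ for $\fg[z]$ and $2d+k$ for $\fg[z]^\sigma$.

Let $\fc\subset\fb$ be the subalgebra spanned by all the basis elements except $g_0^-$. The key fact is that $\fc$ is isomorphic to $\fb$.
Indeed, let the matrix $\left(\begin{smallmatrix}0&1\\ z&0\end{smallmatrix}\right)$ act on $\bC^2[z]$ by multiplication and on $\msl_2[z]$ by conjugation.
This gives an isomorphism $\tau\colon\fb\to\fc$,
\[
e_i\mapsto f_{i+1},\quad f_{i+1}\mapsto e_i,\quad h_{i+1}\mapsto-h_{i+1},\quad g^-_i\mapsto g^+_i,\quad g^+_i\mapsto g^-_{i+1}.
\]
Its effect on multidegrees is the substitution $\tau$. For $n\ge1$ it turns the defining relations of $M_{n-1}$ into
\begin{equation}\label{ext}
e_iu=g^+_iu=h_{i+1}u=0\quad(i\ge0),\qquad f_1^nu=0.
\end{equation}

\subsection{The upper bound}

\begin{lem}\label{extremal}
In each of $M_n$, $W_{-n}$ and $W_{-n}^\sigma$, the vector $u=e_0^nw$ is killed by all $e_i$, $g_i^+$ and $h_{i+1}$.
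If $n\ge1$, it satisfies all of \eqref{ext}.
\end{lem}
\begin{proof}
We have $e_0u=0$ by definition. For $i\ge0$ and $j\ge1$, commuting to the right by \eqref{bracket} gives
\begin{gather*}
0=h_je_0^{n+1}w=2(n+1)e_ju,\qquad 0=g^-_ie_0^{n+1}w=-(n+1)g^+_iu,\\
0=f_je_0^{n+1}w=-n(n+1)e_0^{n-1}e_jw=-\tfrac12(n+1)h_ju.
\end{gather*}
For $n\ge1$ the vector $f_1^nu$ has the same weight as $w$ and positive degree (in $M_n$, its multidegree is $Q^nX^n$).
No monomial \eqref{span} has this property, so $f_1^nu=0$.
\end{proof}

\begin{lem}\label{twostep}
Let $n\ge1$, and let $u$ be a vector in a $\fc$-module satisfying \eqref{ext}. Then $\U(\fc)u$, regarded as a $\fb$-module via $\tau$,
is a quotient of $M_{n-1}$. If $u$ lies in a $\fb$-module, the same holds for $\U(\fb)u/\U(\fc)u$, with generator $g_0^-u$.
\end{lem}
\begin{proof}
The first claim is the meaning of \eqref{ext}. For the second, the PBW theorem gives $\U(\fb)=\U(\fc)\oplus\U(\fc)g_0^-$, so $g_0^-u$ generates the quotient.
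This vector is killed by $f_1^n$ and by $g^+_i$, since $g_0^-$ commutes with $f_1$ and anticommutes with $g_i^+$. Finally,
\[
e_ig_0^-u=g_i^+u=0,\qquad h_{i+1}g_0^-u=-g^-_{i+1}u\in\U(\fc)u.
\]
Thus $g_0^-u$ satisfies \eqref{ext} in the quotient.
\end{proof}

\begin{prop}\label{upper}
One has $\Ch M_n\le P_n$ coefficientwise. In particular, $\dim M_n\le3^n$.
\end{prop}
\begin{proof}
We use induction on $n$. Lemma \ref{extremal} shows that $M_0=\bC w$. For $n\ge1$ let $u=e_0^nw$ and consider
\[
K'=\U(\fc)u\ \subset\ K=\U(\fb)u\ \subset\ M_n.
\]
The module $M_n/K$ has the defining relations of $M_{n-1}$, with a generator of multidegree $X\cdot X^{n-1}$.
By Lemmas \ref{extremal} and \ref{twostep}, $K/K'$ and $K'$ are quotients of $M_{n-1}$ via $\tau$.
Their generators have multidegrees $Y\cdot Z^{n-1}$ and $Z\cdot Z^{n-1}$, and $Z^{n-1}=(X^{n-1})^\tau$. Hence
\begin{equation}\label{three}
\Ch M_n/K\le XP_{n-1},\qquad \Ch K/K'\le YP^\tau_{n-1},\qquad \Ch K'\le ZP^\tau_{n-1}.
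\end{equation}
By \eqref{P1} the right hand sides add up to $P_n$.
\end{proof}

\subsection{Fusion products}
Let $v\in V$ be the vector of weight $-1$, taken to be even. Let $V(\zeta)$ be $V$ with $y\T z^i\in L$ acting as $\zeta^iy$.
Choose $\zeta_1,\dots,\zeta_n$ as in Theorem \ref{A}. By Lagrange interpolation the evaluation map $L\to\fg^{\oplus n}$ is onto,
so $v^{\T n}$ generates $V(\zeta_1)\T\cdots\T V(\zeta_n)$. Filter this module by applying to $v^{\T n}$ the elements of $\U(L)$ of degree at most $d$ in $z$.
The associated graded module is the fusion product $V(\zeta_1)*\dots*V(\zeta_n)$.

\begin{proof}[Proof of Theorem \ref{A}]
The vector $v^{\T n}$ has weight $-n$ and is killed by $f_i$, $g_i^-$ and $e_0^{n+1}$ for weight reasons.
Each $h_{i+1}$ has positive degree and multiplies $v^{\T n}$ by a scalar, so it kills the class of $v^{\T n}$ in the fusion product.
Therefore $W$ maps onto the fusion product, and
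\begin{equation}\label{sandwich}
3^n\le\dim W=\dim\ov W\le\dim M_n\le3^n.
\end{equation}
So this map is an isomorphism. For $L=\fg[z]$ the filtration of $V^{\T n}$ consists of $\fg$-submodules, and it splits by complete reducibility.
\end{proof}

Equality in \eqref{sandwich} also gives the following.

\begin{cor}\label{main}
The map \eqref{surj} is an isomorphism, $\Ch M_n=P_n$, and all three inequalities \eqref{three} are equalities. In particular,
\[
\ch W_{-n}(x,q^2)=P_n(x^{-1},1,x),\qquad \ch W^\sigma_{-n}(x,q)=P_n(x^{-1},q,x).
\]
\end{cor}

\subsection{The positive $n$ case}
Let $n\ge1$ and $u=e_0^nw$. Following \cite{FM}, let $W_n\subset W_{-n}$ be generated from $u$ by the operators $f_{i+1}$ and $g^-_{i+1}$, $i\ge0$.
Let $W_n^\sigma\subset W_{-n}^\sigma$ be generated from $u$ by all elements of $\fg[z]^\sigma$ of positive degree.

\begin{prop}\label{positive}
One has
\begin{align*}
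\ch W_n(x,q^2)&=xP_{n-1}(x,Q,Qx^{-1}),\\
\ch W^\sigma_n(x,q)&=P_n(x^{-1},q,x)-x^{-1}P_{n-1}(x^{-1},q,x).
\end{align*}
\end{prop}
\begin{proof}
The $y_i$ forming the basis of $\fc$ span a subalgebra of $\fg[z]$, and those forming the basis of $\fb$ span a subalgebra of $\fg[z]^\sigma$.
By Lemma \ref{extremal} and the PBW theorem, $W_n$ and $W_n^\sigma$ are the modules generated by $u$ over these two subalgebras.
Filter them by the number of odd factors applied to $u$. The associated graded spaces are cyclic modules over $\fc$ and $\fb$ respectively,
whose generators satisfy \eqref{ext}. By Lemma \ref{twostep},
\[
\dim W_n\le3^{n-1}=\dim K',\qquad \dim W_n^\sigma\le2\cdot3^{n-1}=\dim K.
\]
On the other hand, the leading terms with respect to $G_\bullet$ of the vectors of $W_n$ span a $\fc$-submodule of $\ov W=M_n$.
It contains $u$, hence contains $K'$, and so equals $K'$ by dimension. In the same way the leading terms of $W_n^\sigma$ span $K$.
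It remains to specialize $\Ch K'=ZP^\tau_{n-1}$ and $\Ch K=P_n-XP_{n-1}$ as in Corollary \ref{main}.
\end{proof}

\section{Nonsymmetric Macdonald polynomials of types $A_2^{(2)}$ and $A_2^{(2)\dagger}$}\label{Macdonald}

\subsection{Definition}
Let $\ve=0$ in type $A_2^{(2)}$ and $\ve=1$ in type $A_2^{(2)\dagger}$. Put
\[
x_1=x,\qquad x_0=qx^{-1},\qquad \ve_1=\ve,\qquad \ve_0=1-\ve,\qquad Q=q^2.
\]
Let $s_i$ be the automorphism $x_i\mapsto x_i^{-1}$ of $\bC(q,t)[x^{\pm1}]$, and let
\[
T_i=ts_i+(t-1)\frac{1+\ve_ix_i}{1-x_i^2}(1-s_i),\qquad i=0,1.
\]
Up to the factor $t^{1/2}$, these are the operators of the rank one Koornwinder polynomial representation \cite[\S2]{OS},
with $v_{\alpha_0}=v_{\alpha_1}=t^{1/2}$ and $v_{2\alpha_i}=t^{\ve_i/2}$. This is the specialization used in \cite{FM}.
The polynomial $E_n=E_n(x,q,t)$, $n\in\bZ$, is the eigenvector of $T_0T_1$ of the form $x^n$ plus a combination of monomials
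that precede $x^n$ in the list $1,x,x^{-1},x^2,x^{-2},\dots$. Its existence and uniqueness will follow from the proof of Proposition \ref{rec}.

\begin{lem}\label{quad}
One has $T_i^2=(t-1)T_i+t$ and $T_ix_iT_i=tx_i^{-1}+\ve_i(1-t)T_i$.
\end{lem}
\begin{proof}
All these operators are linear over the ring of $s_i$-invariants, over which $1$ and $x_i$ form a basis.
On these two vectors the identities follow from
\[
T_i(1)=t,\qquad T_i(x_i)=x_i^{-1}+\ve_i(1-t),\qquad T_i(x_i^{-1})=t(x_i+x_i^{-1})-T_i(x_i).\qedhere
\]
\end{proof}

\subsection{The recursion}
Let $*$ be the involution $(x,q,t)\mapsto(x^{-1},q^{-1},t^{-1})$. For $n\ge1$ put $\xi_n=tq^{2n-1}$ and
\[
a_n=\frac{1-t}{1-tQ^n},\qquad b_n=\frac{(1-t)\xi_n^{1+\ve}}{t(1-\xi_n^2)}.
\]
Then
\begin{equation}\label{star}
a_n^*=Q^na_n=\frac{a_n+t-1}{t},\qquad b_n^*=\frac{(1-t)\xi_n^{1-\ve}}{1-\xi_n^2}=tb_n+\ve(1-t).
\end{equation}

\begin{prop}\label{rec}
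One has $E_0=1$ and, for $n\ge1$,
\begin{equation}\label{recursion}
E_n=xE^*_{1-n}+b_nE_{1-n},\qquad E_{-n}=E_n^*+a_nE_n.
\end{equation}
\end{prop}
\begin{proof}
Define Laurent polynomials $E_n$ by these formulas. By induction, $E_n-x^n$ involves only monomials preceding $x^n$. We claim that
\begin{align*}
T_1E_n&=E_n^*,& T_0T_1E_n&=Q^{-n}E_n&&(n\ge1),\\
T_1E_{-n}&=tE_{-n}^*,& T_0T_1E_{-n}&=t^2Q^nE_{-n}&&(n\ge0).
\end{align*}
Since these eigenvalues are distinct, the claim implies the proposition. It is clear for $E_0$, and we proceed in the order $E_1,E_{-1},E_2,\dots$.

Suppose that $T_0T_1E=\la E$ with $\la\neq0$, and put $H=T_1E$, so that $T_0H=\la E$. Applying Lemma \ref{quad} to $E$ for $i=1$ and to $H$ for $i=0$, we get
\begin{align*}
T_1H&=(t-1)H+tE,& T_1(xH)&=tx^{-1}E+\ve(1-t)H,\\
T_0E&=(t-1)E+\frac t\la H,& T_0(x^{-1}E)&=\frac{t}{Q\la}xH+\frac{(1-\ve)(1-t)}{q}E.
\end{align*}
Consequently
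\begin{align}
T_0T_1(xH)&=\frac{t^2}{Q\la}xH+(1-t)\Bigl(\ve\la+(1-\ve)\frac tq\Bigr)E,\label{Y0}\\
T_0T_1H&=\frac{t^2}{\la}H+(t-1)(\la+t)E.\label{Y1}
\end{align}

First take $E=E_{1-n}$. Then $\la=t^2Q^{n-1}$, $H=tE^*$ and $tE_n=xH+tb_nE$.
The coefficient of $E$ in \eqref{Y0} equals $tb_n(Q^{-n}-\la)$, so $T_0T_1E_n=Q^{-n}E_n$.
Moreover, by \eqref{star},
\[
T_1E_n=x^{-1}E+(\ve(1-t)+tb_n)E^*=E_n^*.
\]

Next take $E=E_n$. Then $\la=Q^{-n}$, $H=E^*$ and $E_{-n}=H+a_nE$.
The coefficient of $E$ in \eqref{Y1} equals $a_n(t^2Q^n-\la)$, so $T_0T_1E_{-n}=t^2Q^nE_{-n}$.
Again by \eqref{star},
\[
T_1E_{-n}=tE+(t-1+a_n)E^*=tE^*_{-n}.\qedhere
\]
\end{proof}

\subsection{The specializations}

\begin{prop}\label{special}
Let $n\ge0$. The following limits exist and are given by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
&A_2^{(2)\dagger}&A_2^{(2)}\\ \hline
E_{-n}(x,q,0)&P_n(x^{-1},1,x)&P_n(x^{-1},q,x)\\
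E_{n+1}(x,q,0)&xP_n(x,Q,Qx^{-1})&P_{n+1}(x^{-1},q,x)-x^{-1}P_n(x^{-1},q,x)\\
E_{-n}(x,q^{-1},\infty)&P_n(x^{-1},Q,Qx)&P_n(x^{-1},q,Qx)
\end{array}
\]
\end{prop}
\begin{proof}
The coefficients in \eqref{recursion} and in its image under $*$ are regular at $t=0$, hence so are all $E_m$ and $E_m^*$.
Let $R_n$ and $S_n$ be the values of $E_{-n}$ and $E_{-n}^*$ at $t=0$. Then $R_0=S_0=1$ and
\[
E_{-n}(x,q,0)=R_n(x),\qquad E_{-n}(x,q^{-1},\infty)=S_n(x^{-1}).
\]
For the rest of the proof set $t=0$. Then $a_n=1$ and $a_n^*=Q^n$, so $R_n=E_n^*+E_n$ and $S_n=Q^nE_n^*+E_n$ for $n\ge1$.

In type $A_2^{(2)\dagger}$ we have $b_n=0$ and $b_n^*=1$. Thus $E_n=xS_{n-1}$ and $E_n^*=x^{-1}R_{n-1}+S_{n-1}$, which gives
\begin{align*}
R_n&=x^{-1}R_{n-1}+(1+x)S_{n-1},\\
S_n&=Q^nx^{-1}R_{n-1}+(Q^n+x)S_{n-1}.
\end{align*}
These are \eqref{P1} and \eqref{P2} at $(X,Y,Z)=(x^{-1},1,x)$. Hence $R_n=P_n(x^{-1},1,x)$ and $S_n=P_n(x,Q,Qx^{-1})$, and the first column follows.

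In type $A_2^{(2)}$ we have $b_n=Q^nq^{-1}$ and $b_n^*=0$. Thus $E_n=xS_{n-1}+Q^nq^{-1}R_{n-1}$ and $E_n^*=x^{-1}R_{n-1}$. With $S_n'=Q^{-n}S_n$ this gives
\begin{align*}
S'_n&=Q^{-1}xS'_{n-1}+(q^{-1}+x^{-1})R_{n-1},\\
R_n&=Q^{n-1}xS'_{n-1}+(Q^nq^{-1}+x^{-1})R_{n-1}.
\end{align*}
These are \eqref{P1} and \eqref{P2} at $(X,Y,Z)=(Q^{-1}x,q^{-1},x^{-1})$. Hence $R_n=P_n(x^{-1},q,x)$ and, by homogeneity, $S_n=P_n(x,q,Qx^{-1})$.
Since $E_n=R_n-x^{-1}R_{n-1}$, the second column follows.
\end{proof}

\section{Comparison}\label{Comparison}
Let $W$ be $W_{-n}$ or $W_{-n}^\sigma$. The PBW filtration $F_d\subset W$ is spanned by the vectors obtained from $w$ by at most $d$ of the operators $e_i$, $g_i^+$.
The associated graded space $\gr W$ is a cyclic module over $\bC[e_0,e_1,\dots]\T\Lambda(g_0^+,g_1^+,\dots)$.
As in \cite{FM}, give each $e_i$ PBW degree $1$, and give each $g_i^+$ PBW degree $1$ in the untwisted case and $0$ in the twisted case.
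In the character $\ch(\gr W)(x,q,p)$ the variable $p$ records this degree.

\begin{lem}\label{pbw}
One has
\[
\ch(\gr W_{-n})(x,q^2,p)=P_n(x^{-1},p,px),\qquad \ch(\gr W^\sigma_{-n})(x,q,p)=P_n(x^{-1},q,px).
\]
\end{lem}
\begin{proof}
Restrict to the subspace of weight $-n+m$. A monomial \eqref{span} in it with $s$ even and $k$ odd factors has $k+2s=m$, so its length is $k+s=(k+m)/2$.
Both $F_\bullet$ and $G_\bullet$ are spanned by such monomials. Hence on this subspace $F_{k+s}=G_k$ and $F_{k+s-1}=G_{k-2}=G_{k-1}$ whenever $k+2s=m$.
So the part of $\gr W$ spanned by the monomials with $s$ even and $k$ odd factors is the weight $-n+k+2s$ part of $G_k/G_{k-1}$.
By Corollary \ref{main} it is counted by the terms of $P_n$ containing $X^{n-k-s}Y^kZ^s$. Its PBW degree is $k+s$ in the untwisted case and $s$ in the twisted case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The three rows of the table in Proposition \ref{special} are, in order, the characters in Corollary \ref{main}, those in Proposition \ref{positive}
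(with $n+1$ in place of $n$), and those in Lemma \ref{pbw} at $p=q^2$.
\end{proof}

\end{document}
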